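\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Weakly successively almost positive links]{Genus and fibering of
weakly successively almost positive links: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito and Stoimenow proved, by sutured manifold theory, that the Conway
polynomial of a non-split weakly successively almost positive link is strictly
positive and detects genus and fibering.

We prove this by a variant of Seifert's algorithm and an induction on the number
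of crossings. The proof also gives a formula for the genus, replaces the slice
genus by the genus in their coefficient estimate, and shows that the fibers are
plumbings of positive Hopf bands.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

An oriented link is \emph{weakly successively almost positive} (w.s.a.p.) if it
has a diagram in which one overarc passes through all the negative crossings.
Positive and almost positive links are examples. The class was introduced by Ito
and Stoimenow \cite{IS}, whose central result, \cite[Theorem 6.4]{IS}, describes
the Conway polynomial $\nabla_L(z)=\sum_j a_j(L)z^j$ of such a link. We prove it
in the following stronger form.

\begin{theorem}\label{thm:main}
Let $L$ be a non-split w.s.a.p.\ link with $\mu$ components.
\begin{itemize}
\item[(i)] $a_{\mu-1+2i}(L)\ge\binom{g(L)}{i}\ge\binom{g_4(L)}{i}$ for all $i\ge0$.
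\item[(ii)] $\deg\nabla_L=1-\chi(L)$.
\item[(iii)] $\nabla_L$ is strictly positive: $a_{\mu-1},a_{\mu+1},\dots$ are
positive up to the leading coefficient.
\item[(iv)] $L$ is fibered if and only if $a_{1-\chi(L)}(L)=1$. The fiber is then
a plumbing of positive Hopf bands.
\end{itemize}
\end{theorem}

In \cite{IS} the estimate (i) is proved with $g_4(L)$, and the version with
$g(L)$ is stated as an expectation. The last sentence of (iv) is also an addition.
For positive links, (ii) and (iv) go back to Cromwell \cite{Cromwell}. For almost
positive links, (ii) is due to Stoimenow \cite{Stoimenow}.

The proof in \cite{IS} is a skein induction, and its difficulty is to control
genus and fibering in a skein triple. For the genus it uses the theorem of
Scharlemann and Thompson \cite{ST}, which rests on Gabai's sutured manifold
hierarchies. For fibering it needs an extension of that theorem, proved in an
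appendix by a further study of the hierarchies.

We neither use nor reprove these two general theorems. Instead we construct a
Seifert surface directly from the diagram, and follow its Euler characteristic
through the induction by the Jordan curve theorem. Parts (i)--(iii) then need only
the skein relation and the usual bound on $\deg\nabla_L$. Part (iv) needs in
addition Hopf plumbing and the uniqueness of the fiber.

\subsection{Summary of earlier ideas used}

Deleting an overarc, and spanning the remaining open diagram by disks and a
vertical strip, is due to Turaev \cite[\S2.5]{Turaev}; see also \cite{DST}. His
surface need not have minimal genus. We improve it by leaving some crossings
unsmoothed, as Feller, Lewark and Lobb \cite{FLL} did with one pair of crossings
in an almost positive diagram. The skein triple we use is the standard skein
triple of \cite{IS}, which originates in \cite{Cromwell}. The linking number
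observation in Lemma \ref{lem:link} and the use of Pascal's rule are also taken
from \cite{IS}; for positive braids the binomial estimate is Van Buskirk's
\cite{VB}. What is new is the rule for choosing the unsmoothed crossings, and the
resulting Lemma \ref{lem:key}.

\subsection{Organization of the paper}

Section \ref{sec:prep} lists the standard facts we quote. Section
\ref{sec:surface} constructs the surface and compares the surfaces of a skein
triple. Section \ref{sec:Conway} completes the proof of Theorem \ref{thm:main}.
Section \ref{sec:further}, which is not needed for that proof, treats the HOMFLY
polynomial and the signature by the same method, and settles
\cite[Conjecture 7.3]{IS}. Section \ref{sec:question} raises a question.

\section{Preparation}\label{sec:prep}

\subsection{Seifert surfaces and the Conway polynomial}

Surfaces are compact and oriented, have no closed components, and may be
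disconnected. For a link $L$ with $\mu$ components, $\chi(L)$ is the largest Euler
characteristic of a Seifert surface, and $g(L)=(2-\mu-\chi(L))/2$. Smooth surfaces
in $B^4$ define $g_4(L)\le g(L)$ in the same way. The Conway polynomial is $1$ for
the unknot, satisfies $\nabla_{L_+}=\nabla_{L_-}+z\nabla_{L_0}$, and lies in
$z^{\mu-1}\mathbb Z[z^2]$. We write $f\succeq h$ if $f-h$ has no negative
coefficient.

A \emph{positive Hopf plumbing} is a surface obtained from a disk by plumbing on
finitely many (possibly no) positive Hopf bands, one at a time. We quote the
following classical facts; see \cite{Kawauchi,Lickorish} for the first two and
\cite{Stallings} for the third.

\begin{itemize}
\item[(F1)] If $S$ is a Seifert surface of $L$, then $\deg\nabla_L\le1-\chi(S)$.
If $S$ is disconnected, then $\nabla_L=0$.
\item[(F2)] If $L$ is fibered, then the leading coefficient of $\nabla_L$ is
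$\pm1$, and every Seifert surface $S$ with $\chi(S)=\chi(L)$ is isotopic to the
fiber.
\item[(F3)] A positive Hopf plumbing is a fiber surface.
\end{itemize}

We also use the basic example of a plumbing. Let $\sigma$ be the positive
generator of the $2$-string braid group. If a half-twisted band of a surface
produces a crossing $\sigma$, then attaching a second such band immediately next
to it, so as to produce $\sigma^2$, plumbs on a positive Hopf band
(see \cite[Section 1]{FLL} for a picture).

\subsection{Knotoid diagrams}

Following \cite{Turaev}, a \emph{knotoid diagram} $D$ is a diagram in the
horizontal plane of one oriented arc and any number of oriented circles. The arc
runs from the \emph{leg} to the \emph{head}. To form the \emph{closure} of $D$,
extend both ends vertically to a horizontal plane above $D$, and join them by an
embedded \emph{closing arc} in that plane. All such arcs are isotopic, so the
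closure is a well-defined link. We call $D$ \emph{positive} if all its crossings
are positive.

Deleting an overarc through the negative crossings shows that every w.s.a.p.\ link
is the closure of a positive knotoid diagram.

\begin{lemma}\label{lem:link}
Let the closure of a positive knotoid diagram $D$ be divided into non-empty
sublinks $L_1$ and $L_2$, with the closing arc in $L_1$. If $L_1$ and $L_2$ bound
disjoint surfaces in $S^3$ or $B^4$, then $L_2$ never passes over $L_1$. In
particular, the closure is split.
\end{lemma}

\begin{proof}
The total linking number of $L_1$ with $L_2$ is zero. It is the signed count of the
crossings where $L_2$ passes over $L_1$. These belong to $D$, so they are all
positive.
\end{proof}

\section{The surface of a positive knotoid diagram}\label{sec:surface}

\subsection{Construction}

Let $D$ be a positive knotoid diagram with $c$ crossings. The oriented smoothing
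of all crossings gives $s$ \emph{Seifert circles} and a \emph{Seifert arc} $J$ from
the leg to the head. A crossing $y$ leaves two short parallel arcs, a left one
$y_l$ and a right one $y_r$, as seen in their common direction. Since $y$ is
positive, $y_l$ is entered along the overstrand and $y_r$ along the understrand.

A Seifert circle $C$ separates the plane into a left and a right side. If
$y_l\subset C$, then the crossing $y$ lies on the right side of $C$; if
$y_r\subset C$, it lies on the left side. As $J$ lies on one side of $C$, we get
the following rule.
\begin{itemize}
\item[$(*)$] No crossing joins $C$ to itself. The crossings joining $C$ to $J$ all
have their left arc on $C$ if $J$ is on the right of $C$, and all have their right
arc on $C$ otherwise.
\end{itemize}

\begin{definition}\label{def:loop}
If $J$ passes first through $y_l$ and later through $y_r$, the part of $J$ from
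$y_l$ to $y_r$ is the \emph{loop at $y$}. We \emph{select} loops from the head
backwards: take the loop that starts last, then the loop that starts last among
those lying entirely before it, and so on while possible. Let $k\ge0$ be the
number of selected loops, and put
\[ b(D)=c-s-2k. \]
\end{definition}

Now restore the $k$ crossings at which loops were selected. At each of them the
arc goes straight along the overstrand, and the loop closes up along the
understrand. We obtain $s+k$ disjoint simple closed curves, and a simple arc $A$
from the leg to the head which meets these curves only by passing over them.

Span the closed curves by disjoint disks below the plane, vertical near the plane,
with inner curves receiving shallower disks. Erect a vertical wall on $A$, above
the plane, and take its top edge as the closing arc. The wall misses the disks,
because $A$ never passes under. Finally attach a half-twisted band at each of the
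$c-k$ smoothed crossings. The result is a Seifert surface $F(D)$ of the closure of
$D$, and
\[ 1-\chi(F(D))=1-(1+s+k)+(c-k)=b(D). \]
It is homotopy equivalent to the graph $\Gamma(D)$ whose vertices are $A$ and the
$s+k$ closed curves, and whose edges are the $c-k$ smoothed crossings. For $k=0$
this is Turaev's surface.

\begin{example}
Delete a short overarc at the negative crossing of the closed braid
$\sigma^n\sigma^{-1}$, $n\ge1$. Then $c=n$, $s=0$, and $J$ runs through all the
left arcs and then through all the right arcs. Any two loops overlap, so $k=1$ and
$b(D)=n-2$. This is the value of $1-\chi$ for the $(2,n-1)$ torus link.
\end{example}

\subsection{The skein triple at the leg}

Suppose that the arc of $D$ meets a crossing, and let $x$ be the first one after
the leg. Let $D_0$ be obtained by smoothing $x$, and $D'$ by \emph{retracting} the
leg, that is, by deleting the initial piece of the arc up to a point just past $x$
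(Figure \ref{fig}). Both are positive knotoid diagrams with $c-1$ crossings. We
write $L,F,\Gamma,b$ for the closure, surface, graph and number $b(D)$ of $D$, and
use a prime or a subscript $0$ for those of $D'$ or $D_0$.

If the leg passes over at $x$, the deleted piece can be lifted into the closing
arc, so $L'=L$. For the same reason, if it passes under, $L'$ is obtained from $L$
by switching $x$, and
\begin{equation}\label{eq:skein}
\nabla_L=\nabla_{L'}+z\nabla_{L_0}.
\end{equation}
In the latter case $J$ begins with $x_r$, so there is no loop at $x$. Hence $D$
and $D_0$ have the same selected loops, $F_0$ is $F$ without the band at $x$, and
$b_0=b-1$.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=1.5,thick,>=stealth]
\begin{scope}
\draw[->] (0,0)--(1,1);
\draw (1,0)--(.6,.4); \draw[->] (.4,.6)--(0,1);
\fill (1,0) circle (.04);
\node at (.75,.5) {$x$};
\node at (.5,-.3) {$D$};
\end{scope}
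\begin{scope}[xshift=2cm]
\draw[->] (0,0) .. controls (.45,.5) .. (0,1);
\draw[->] (1,0) .. controls (.55,.5) .. (1,1);
\fill (1,0) circle (.04);
\node at (.12,.5) {$x_l$}; \node at (.9,.5) {$x_r$};
\node at (.5,-.3) {$D_0$};
\end{scope}
\begin{scope}[xshift=4cm]
\draw[->] (0,0)--(1,1);
\draw[->] (.33,.67)--(0,1);
\fill (.33,.67) circle (.04);
\node at (.5,-.3) {$D'$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (0,0) .. controls (.6,0) and (.7,.1) .. (.7,.4);
\draw (.3,.22)--(.3,.4);
\fill (.3,.22) circle (.04);
\draw (.15,.4) rectangle (.85,.75);
\node at (.5,.575) {$\sigma^n$};
\draw[->] (.3,.75)--(0,1); \draw[->] (.7,.75)--(1,1);
\node at (.5,-.3) {$D^{(n)}$};
\end{scope}
\end{tikzpicture}
\caption{The diagrams near $x$ when the leg (the dot) passes under.}\label{fig}
\end{figure}

The next lemma takes the place of the Scharlemann--Thompson theorem.

\begin{lemma}\label{lem:key}
One of the following holds.
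\begin{itemize}
\item[(I)] $\Gamma'$ is homotopy equivalent to $\Gamma$. In particular $b'=b$.
\item[(II)] The leg passes under at $x$, the edge $x$ lies on a cycle of $\Gamma$,
and $b'=b-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_1$ be the arc of $x$ with which $J$ begins, and $x_2$ the other one. In $D'$
the leg is at the exit of $x_2$, and the remaining strand of $x$ leads from the
entrance of $x_2$ to the exit of $x_1$. We use freely that contracting an edge with
distinct ends is a homotopy equivalence.

\smallskip
\emph{Case 1: $x_2$ lies on a Seifert circle $C$.}
Write $J=x_1E$. The Seifert arc of $D'$ runs around $C$ and then along $E$, so
$s'=s-1$. Since selection starts from the head, the same loops inside $E$ are
selected for $D$ and $D'$. Let $E_0$ be the part of $E$ before these loops (all of
$E$ if there are none). By $(*)$ there is no loop inside $C$. So at most one more
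loop is selected for $D'$, and it is at a crossing $w$ with $w_l\subset C$ and
$w_r\subset E_0$.

If no such loop is selected, then $x$ joins $A$ to $C$ and $\Gamma'=\Gamma/x$. This
is (I).

If one is selected, then $k'=k+1$, so $b'=b-2$. As $w_l\subset C$, rule $(*)$ gives
$x_l\subset C$. Hence $x_1=x_r$, and the leg passes under. In $\Gamma$ both $x$ and
$w$ join $A$ to $C$, so they form a cycle. This is (II).

\smallskip
\emph{Case 2: $x_2$ lies on $J$.}
Write $J=x_1Cx_2E$. In $D'$ the part $C$ closes up to a Seifert circle, and the
Seifert arc is $E$, so $s'=s+1$. Again the same loops inside $E$ are selected for
both diagrams; define $E_0$ as before. By $(*)$ for $D'$ there is no loop inside
$C$. So at most one more loop is selected for $D$, and it is either at $x$, or at
a crossing $w$ with $w_l\subset C$ and $w_r\subset E_0$.

Suppose that the leg passes under. Then $C$ is closed up by the overstrand of $x$,
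and $E$ starts on its left (Figure \ref{fig}). By $(*)$ there is no such $w$, and
there is no loop at $x$. Thus $k'=k$ and $b'=b-2$. The edge $x$ joins $A$ to itself.
This is (II).

Suppose that the leg passes over. Then $x_1Cx_2$ is a loop, so one more loop is
indeed selected. If it is the loop at $x$, then $\Gamma'=\Gamma$. Otherwise it is at
some $w$, and it closes up to a curve $B$ containing $x_2$. Now $x$ joins $A$ to $B$
in $\Gamma$, and $w$ joins $A'$ to $C$ in $\Gamma'$. Away from $x$ and $w$ we have
$A\cup B=A'\cup C$, and all other curves and edges agree. Hence
$\Gamma/x=\Gamma'/w$. In both situations (I) holds.
\end{proof}

For fibering we need one more observation.

\begin{lemma}\label{lem:Hopf}
Suppose that the leg passes under at $x$. Then $L_0$ has a Seifert surface $S_1$
obtained from $F'$ by attaching one band between the two strands at $x$, and $L$
has a Seifert surface $S_2$ obtained from $S_1$ by plumbing on a positive Hopf band.
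\end{lemma}

\begin{proof}
Bend the start of the arc of $D'$ to run beside the former overstrand of $x$, on
its left and in the same direction. Insert $\sigma^n$ in these two strands to get
the diagram $D^{(n)}$ of Figure \ref{fig}. For $n=1,2$ its leg passes over at the
first crossing, and retracting the leg gives $D_0$ and $D$, respectively. So the
closures of $D^{(1)}$ and $D^{(2)}$ are $L_0$ and $L$.

Near the two strands, $F'$ consists of two vertical sheets with nothing between
them. Joining their edges by $n$ consecutive half-twisted bands therefore gives a
Seifert surface $S_n$ of the closure of $D^{(n)}$. The passage from $S_1$ to $S_2$
is the plumbing described in Section \ref{sec:prep}.
\end{proof}

\section{Application of the surface I: Conway polynomial}\label{sec:Conway}

\begin{proposition}\label{prop:main}
Let $D$ be a positive knotoid diagram whose closure $L$ has $\mu$ components.
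Assume that $F=F(D)$ is connected, of genus $g$, so that $b=b(D)=\mu-1+2g$. Then
\begin{itemize}
\item[(a)] $\nabla_L\succeq z^{\mu-1}(1+z^2)^g$;
\item[(b)] if $a_b(L)=1$, then $L$ bounds a positive Hopf plumbing.
\end{itemize}
\end{proposition}

Note that (a) and (F1) give $b\le\deg\nabla_L\le1-\chi(L)\le b$. So (a) implies
\begin{equation}\label{eq:genus}
\deg\nabla_L=1-\chi(L)=b=c-s-2k\qquad\text{and}\qquad a_b(L)\ge1.
\end{equation}

\begin{proof}
We use induction on the number of crossings. If the arc of $D$ meets no crossing,
then it is all of $D$, since $F$ is connected. So $F$ is a disk, and both claims
hold. Otherwise apply Lemma \ref{lem:key}.

\smallskip
\emph{Case (I).}
Here $F'$ is connected and $b'=b$, so we are done by induction if $L'=L$. That is
so if the leg passes over. It is also so if the leg passes under and $F_0$ is
disconnected. Indeed, $F_0$ then has two components, which the band at $x$ joins.
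By Lemma \ref{lem:link} we can raise the boundary of one and lower that of the
other, without changing the projection, until a horizontal plane separates them
and meets the band in one arc. Thus either choice of crossing at $x$ gives the same
connected sum of these two links.

There remains the case that the leg passes under and $F_0$ is connected. Induction
applies to both $D'$ and $D_0$, and \eqref{eq:skein} gives
$\nabla_L\succeq\nabla_{L'}\succeq z^{\mu-1}(1+z^2)^g$. Moreover
$a_b(L)=a_b(L')+a_{b-1}(L_0)\ge2$, so (b) is vacuous.

\smallskip
\emph{Case (II).}
Since $x$ lies on a cycle, $F_0$ is connected, and induction applies to $D_0$. In
particular $\nabla_{L_0}\ne0$, so the surface $S_1$ of Lemma \ref{lem:Hopf} is
connected by (F1). Also $\nabla_{L'}\succeq0$, by induction if $F'$ is connected,
and by (F1) if it is not.

If the strands at $x$ belong to different components of $L$, then $F_0$ has $\mu-1$
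boundary components and genus $g$. Hence
$\nabla_L\succeq z\nabla_{L_0}\succeq z^{\mu-1}(1+z^2)^g$.

If they belong to the same component, then the band of $S_1$ has both ends on one
component of $L'$, so $F'$ is connected too. The surfaces $F'$ and $F_0$ have $\mu$
and $\mu+1$ boundary components, and both have genus $g-1$. Hence
\[
\nabla_L\succeq z^{\mu-1}(1+z^2)^{g-1}+z\cdot z^{\mu}(1+z^2)^{g-1}
=z^{\mu-1}(1+z^2)^g .
\]
This proves (a).

Finally let $a_b(L)=1$. Since $\deg\nabla_{L'}\le b'=b-2$, we get $a_{b-1}(L_0)=1$
from \eqref{eq:skein}. By induction $L_0$ bounds a positive Hopf plumbing $\Sigma$,
which is a fiber by (F3). By \eqref{eq:genus} for $D_0$,
\[ 1-\chi(S_1)=b'+1=b_0=1-\chi(L_0). \]
So $S_1$ is isotopic to $\Sigma$ by (F2). Therefore the Seifert surface $S_2$ of $L$
is a positive Hopf plumbing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $L$ as the closure of a positive knotoid diagram $D$. As $L$ is non-split,
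Lemma \ref{lem:link} shows that every surface it bounds in $S^3$ or $B^4$ is
connected. Hence $g_4(L)$ is an integer with $0\le g_4(L)\le g(L)$, and Proposition
\ref{prop:main} applies to $D$. By \eqref{eq:genus} we have (ii), and $F(D)$ has
genus $g(L)$. Now (a) gives (i) and (iii). If $L$ is fibered, then the leading
coefficient is $\pm1$ by (F2), and so it is $1$. The rest of (iv) follows from (b)
and (F3).
\end{proof}

\section{Application of the surface II: HOMFLY polynomial and signature}
\label{sec:further}

Normalize the HOMFLY polynomial by $P_{L_+}=v^2P_{L_-}+vzP_{L_0}$ and $P=1$ for the
unknot. The following contains the non-split case of
\cite[Theorem 7.1 (i), (ii)]{IS}, and proves \cite[Conjecture 7.3]{IS}.

\begin{corollary}
Let $L$ be a non-split w.s.a.p.\ link, and $b=1-\chi(L)$.
\begin{itemize}
\item[(i)] Every monomial $v^iz^j$ of $P_L-(vz)^b$ has $j\le b$ and $i>j$.
\item[(ii)] The coefficient $p(v)$ of $z^b$ in $P_L$ satisfies $p(v)\succeq v^b$,
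with equality if and only if $L$ is fibered.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By \eqref{eq:genus} it suffices to prove this, with $b=b(D)$, for the closure of
every positive knotoid diagram $D$. We use induction on the number of crossings,
and then of components. If the leg passes over, then $L'=L$ and $b'=b$. If it passes
under, use $P_L=v^2P_{L'}+vzP_{L_0}$ with $b'\le b$ and $b_0=b-1$. If the arc meets
no crossing and is all of $D$, the claim is clear. If it meets no crossing and is
not all of $D$, discard it and cut the remaining diagram open at a point. The new
diagram $D^*$ has $s-1$ Seifert circles and, by $(*)$, no loops. So $b(D^*)=b+1$,
and its closure $L^*$ satisfies $P_L=(1-v^2)(vz)^{-1}P_{L^*}$. The claim follows.

(ii) In each case of the proof of Proposition \ref{prop:main}, either $L=L'$ and $F'$
is connected with $b'=b$, or only diagrams with connected surfaces contribute to the
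$z^b$ term of $v^2P_{L'}+vzP_{L_0}$. So $p\succeq0$ by induction, and $p\succeq v^b$
by (i). As $p(1)=a_b(L)$, Theorem \ref{thm:main} (iv) finishes the proof.
\end{proof}

Let $\operatorname{sign}$ denote the signature, with the convention that switching a
positive crossing does not increase it. We recover \cite[Theorem 9.1]{IS}.

\begin{corollary}
A non-trivial w.s.a.p.\ knot $K$ has $\operatorname{sign}(K)>0$.
\end{corollary}

\begin{proof}
Repeated retraction of the leg leads from $K$ to the unknot. Each step preserves the
knot or switches a positive crossing, and lowers the genus by at most one, by Lemma
\ref{lem:key} and \eqref{eq:genus}. So we pass a w.s.a.p.\ knot $K_1$ of genus one,
and $\operatorname{sign}(K)\ge\operatorname{sign}(K_1)\ge0$. A $2\times2$ Seifert
matrix $V$ of $K_1$ has $\det(V+V^T)=4a_2(K_1)-1>0$. Thus $V+V^T$ is definite, and
$\operatorname{sign}(K_1)=2$.
\end{proof}

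\section{Questions and problems}\label{sec:question}

Theorem \ref{thm:main} (i) was proved without deciding whether $g_4(L)=g(L)$. This
equality, and an answer to \cite[Question 12.1]{IS}, would follow from a positive
answer to the next question.

\begin{question}
Is $F(D)$ a quasipositive surface for every positive knotoid diagram $D$?
\end{question}

\end{document}
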